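\documentclass[reqno,12pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}
  {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\Diamond$}}
  {\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pk}{\mathsf{P}}

\title{Kriesell's Steiner tree packing problem for rayless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003, Kriesell conjectured that every $2k$-edge-connected set of vertices in a finite graph lies on $k$ edge-disjoint trees. For infinite graphs this is false. Aurichi, Magalh\~aes J\'unior and Monteiro asked whether the finite conjecture nevertheless implies the same assertion for all rayless graphs.

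We show that it does. More generally, any edge-connectivity that forces $k$ edge-disjoint Steiner trees in finite graphs also forces them in every graph that has no comb attached to the terminals. In particular, edge-connectivity $5k+4$ suffices in all rayless graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a multigraph and let $S$ be a non-empty set of its vertices, the \textbf{terminals}. An \textbf{$S$-tree}, or Steiner tree, is a tree in $G$ that contains $S$. The set $S$ is \textbf{$c$-edge-connected} if any two of its vertices are joined by $c$ edge-disjoint paths in $G$. For positive integers $k$ and $c$ consider the following statement.
\begin{quote}
$\Pk(k,c)$: Whenever $S$ is $c$-edge-connected in a \emph{finite} multigraph $G$, there are $k$ edge-disjoint $S$-trees in $G$.
\end{quote}

\emph{Kriesell's conjecture} \cite{Kriesell} is that $\Pk(k,2k)$ holds for all $k$. The case $S=V(G)$ follows from the tree packing theorem of Nash-Williams and Tutte \cite{NashWilliams,Tutte}. In general the conjecture is open. Lau proved $\Pk(k,24k)$ \cite{Lau}, and DeVos, McDonald and Pivotto proved $\Pk(k,5k+4)$ \cite{DMP}.

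None of these results extends to all infinite graphs, since Aharoni and Thomassen constructed countable graphs of arbitrarily high finite edge-connectivity without two edge-disjoint spanning trees \cite{AT}. One therefore has to restrict the graphs or relax the notion of a tree. For spanning trees, Lehner showed that a locally finite $2k$-edge-connected graph with countably many ends has $k-1$ edge-disjoint ones \cite{Lehner}.

Steiner trees in infinite graphs were taken up by Aurichi, Magalh\~aes J\'unior and Monteiro \cite{AMM}. Assuming Kriesell's conjecture, they found $k$ edge-disjoint \emph{limits} of trees, each containing $S$, whenever $S$ is $2k$-edge-connected in a countable or in a rayless graph. They obtained actual trees for those rayless graphs in which any two vertices can be separated by finitely many edges. At the end of \cite[\S4]{AMM} they ask whether this last restriction can be dropped.

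The restriction excludes a real obstacle. The rayless graph $K_{2,\aleph_0}$ satisfies the partition condition of Nash-Williams and Tutte for two trees. But two edge-disjoint spanning trees would each contain exactly one edge at every vertex of degree two, so neither could join the two vertices of infinite degree.

Our main result answers the question affirmatively, under a weaker assumption than raylessness. A \textbf{comb attached to $S$} is a ray together with infinitely many disjoint, possibly trivial, paths from that ray to $S$. The set $S$ is \textbf{dispersed} if there is no such comb. In a rayless graph, all vertex sets are dispersed.

\begin{theorem}\label{thm:main}
Suppose that $\Pk(k,c)$ holds. If $S$ is a dispersed $c$-edge-connected set in a multigraph $G$ of any cardinality, then $G$ has $k$ edge-disjoint $S$-trees. In particular, Kriesell's conjecture holds for all rayless graphs if and only if it holds for all finite graphs.
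\end{theorem}

The proof rests on a structural result, Theorem~\ref{thm:certificate}, which does not mention trees: the edge-connectivity of a dispersed set is always witnessed by a well-ordered sequence of edge-disjoint \emph{finite} subgraphs. These subgraphs retain enough of the structure of $G$ for known special cases of the conjecture to carry over too. This gives the following unconditional results.

\begin{corollary}\label{cor:main}
Let $S$ be a dispersed set in a multigraph $G$. Each of the following conditions implies that $G$ has $k$ edge-disjoint $S$-trees.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:general} $S$ is $(5k+4)$-edge-connected.
\item\label{it:independent} $S$ is $3k$-edge-connected and $V(G)\setminus S$ is independent.
\item\label{it:even} $S$ is $2k$-edge-connected, $G$ is rayless, and all vertices outside $S$ have finite even degree.
\end{enumerate}
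\end{corollary}

For $S=V(G)$, part \ref{it:even} says that every $2k$-edge-connected rayless graph has $k$ edge-disjoint spanning trees. This special case can also be deduced by combining the orientation theorem of Pitz and Stegemann \cite{PS}, now known for all graphs \cite{AssemMM}, with Jo\'o's infinite version of Edmonds' branching theorem \cite{Joo}. That route is specific to spanning trees.

Aurichi, Magalh\~aes J\'unior and Monteiro also ask whether their versions of the conjecture with topological trees or with limits of trees extend to uncountable graphs in which any two vertices can be separated by finitely many edges \cite[Question~4.1]{AMM}. We do not discuss topological trees, but we prove the version with limits for all graphs. Given a non-principal ultrafilter $F$ on $\N$, the \textbf{$F$-limit} of subgraphs $H_0,H_1,\dots$ consists of the vertices and edges $z$ with $\{n : z\in H_n\}\in F$.

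\begin{theorem}\label{thm:limits}
Suppose that $\Pk(k,c)$ holds. If $S$ is a $c$-edge-connected set in an arbitrary multigraph $G$, then $G$ has $k$ edge-disjoint $F$-limits of $S$-trees, for every non-principal ultrafilter $F$ on $\N$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

From now on, `graph' means loopless multigraph, with no bound on the number of vertices or edges. The statement $\Pk(k,c)$ is equivalent to its restriction to simple graphs, as one sees by subdividing every edge. The letters $k$ and $c$ always denote positive integers. For undefined terms we refer to \cite{Diestel}.

Let $G$ be a graph, $H\subseteq G$ and $X,Y\subseteq V(G)$. We denote by $d_H(X)$ the number of edges of $H$ with exactly one endvertex in $X$. We say that $X$ \textbf{splits} $Y$ if both $Y\cap X$ and $Y\setminus X$ are non-empty. By Menger's theorem, $S$ is $c$-edge-connected in $G$ if and only if $d_G(X)\geq c$ for all sets $X$ that split $S$. We call $S$ \textbf{infinitely edge-connected} if it is $c$-edge-connected for all $c$.

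\begin{lemma}\label{lem:finite}
A finite set $S$ that is $c$-edge-connected in $G$ is $c$-edge-connected in some finite subgraph of $G$ containing it.
\end{lemma}

\begin{proof}
Take $S$ together with $c$ edge-disjoint paths for each pair of its vertices.
\end{proof}

Let $\sim$ be an equivalence relation on $V(G)$. We write $Y/{\sim}$ for the set of classes that meet $Y$. The \textbf{quotient} $H/{\sim}$ has vertex set $V(H)/{\sim}$. Its edges are the edges of $H$ with inequivalent endvertices, each joining the classes of its endvertices. If $X$ is a union of classes, then
\begin{equation}\label{eq:quotient}
d_{H/\sim}\bigl((X\cap V(H))/{\sim}\bigr)=d_H(X).
\end{equation}

The following finite results are needed only for Corollary~\ref{cor:main}.

\begin{theorem}\label{thm:finite}
A finite graph $G$ has $k$ edge-disjoint $S$-trees in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
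\item $S$ is $(5k+4)$-edge-connected \textup{(DeVos, McDonald and Pivotto \cite{DMP})}.
\item $S$ is $3k$-edge-connected and $V(G)\setminus S$ is independent \textup{(Frank, Kir\'aly and Kriesell \cite{FKK})}.
\item $S$ is $2k$-edge-connected and all vertices outside $S$ have even degree \textup{(Kriesell \cite{Kriesell})}.
\end{enumerate}
\end{theorem}

\section{Steiner trees and certificates}\label{sec:certificates}

Suppose that we build $k$ trees in stages. Once a set of vertices has been joined up in each of the $k$ trees, all later stages may treat it as a single vertex. The next definition describes a construction of this kind in which every stage is a finite problem.

\begin{definition}
Let $G$ be a graph and $\emptyset\neq S\subseteq V(G)$. A \textbf{$c$-certificate} for $(G,S)$ is a sequence $(G_\alpha,S_\alpha)_{\alpha<\gamma}$, indexed by an ordinal, of pairwise edge-disjoint finite subgraphs $G_\alpha\subseteq G$ and non-empty sets $S_\alpha\subseteq V(G_\alpha)$ with the following properties.
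\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $S\cap V(G_\alpha)\subseteq S_\alpha$ for all $\alpha<\gamma$.
\item\label{C2} If $X\subseteq V(G)$ splits $S_\alpha$ but no $S_\beta$ with $\beta<\alpha$, then $d_{G_\alpha}(X)\geq c$.
\item\label{C3} If $X\subseteq V(G)$ splits $S$, then it splits some $S_\alpha$.
\end{enumerate}
The certificate is \textbf{exact} if in addition the following holds.
\begin{enumerate}[label=(C\arabic*),start=4]
\item\label{C4} For all $\alpha<\gamma$ we have $S_\alpha\subseteq S$, and $G_\alpha$ contains every edge of $G$ that is incident with a vertex in $V(G_\alpha)\setminus S$.
\end{enumerate}
Let $\approx_\alpha$ be the finest equivalence relation on $V(G)$ for which each $S_\beta$ with $\beta<\alpha$ lies within one class. The \textbf{stages} of the certificate are the pairs
\[
(G_\alpha^*,S_\alpha^*):=(G_\alpha/{\approx_\alpha},\ S_\alpha/{\approx_\alpha}).
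\]
\end{definition}

\begin{lemma}\label{lem:stages}
In every stage of a $c$-certificate, $S_\alpha^*$ is $c$-edge-connected in the finite graph $G_\alpha^*$.
\end{lemma}

\begin{proof}
Let $X^*\subseteq V(G_\alpha^*)$ split $S_\alpha^*$, and let $X\subseteq V(G)$ be the union of the classes in $X^*$. Then $X$ splits $S_\alpha$. Being a union of $\approx_\alpha$-classes, it splits no $S_\beta$ with $\beta<\alpha$. So \eqref{eq:quotient} and \ref{C2} give $d_{G_\alpha^*}(X^*)=d_{G_\alpha}(X)\geq c$.
\end{proof}

Packings in the individual stages can be combined, no matter how they were chosen.

\begin{lemma}\label{lem:combine}
Let $(G_\alpha,S_\alpha)_{\alpha<\gamma}$ be a $c$-certificate for $(G,S)$. If every $G_\alpha^*$ has $k$ edge-disjoint $S_\alpha^*$-trees, then $G$ has $k$ edge-disjoint $S$-trees.
\end{lemma}

\begin{proof}
Let $T_\alpha^1,\dots,T_\alpha^k$ be such trees in $G_\alpha^*$. Let $H^i$ be the spanning subgraph of $G$ with edge set $\bigcup_{\alpha<\gamma}E(T_\alpha^i)$. As the $G_\alpha$ are edge-disjoint, so are $H^1,\dots,H^k$.

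Fix $i$, and let $X$ be the vertex set of a component of $H^i$ that meets $S$. Suppose that $S\not\subseteq X$. By \ref{C3} there is a least $\alpha$ such that $X$ splits $S_\alpha$. By the minimality of $\alpha$, the set $X$ is a union of $\approx_\alpha$-classes. The tree $T_\alpha^i$ contains $S_\alpha^*$, so it contains a class inside $X$ and a class outside $X$. Hence one of its edges leaves $X$. This edge lies in $H^i$, which contradicts the choice of $X$.

Thus $S$ lies in a single component of each $H^i$. Spanning trees of these $k$ components are the required $S$-trees.
\end{proof}

\section{Certificates for dispersed sets}\label{sec:main}

In this section we show that every dispersed $c$-edge-connected set has a $c$-certificate, and we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\subsection{The rank of a set of terminals}

Our induction uses Schmidt's rank for rayless graphs \cite{Schmidt}, in the version relative to a vertex set that was studied by B\"urger and Kurkofka \cite{BK}.

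\begin{definition}
Let $G$ be a graph and $S\subseteq V(G)$, where now $S$ may be empty. The pair $(G,S)$ has \textbf{rank} $0$ if $S$ is finite. For an ordinal $\rho>0$, it has rank $\rho$ if it has no smaller rank and there is a finite set $U\subseteq V(G)$ such that $(C,S\cap V(C))$ has rank less than $\rho$ for every component $C$ of $G-U$. We then call $U$ \textbf{reducing}.
\end{definition}

The next lemma is known \cite{BK}. We include its short proof.

\begin{lemma}\label{lem:has-rank}
If $S$ is dispersed in $G$, then $(G,S)$ has a rank.
\end{lemma}

\begin{proof}
Call a subgraph $C\subseteq G$ \emph{unranked} if $(C,S\cap V(C))$ has no rank. An unranked subgraph meets $S$, and deleting finitely many vertices from it leaves an unranked component.

Suppose that $G$ is unranked. Pick an unranked component $C_0$ of $G$ and a vertex $v_0\in C_0$. Given a connected unranked $C_n$ and $v_n\in C_n$, choose a path $P_n\subseteq C_n$ from $v_n$ to some $s_n\in S$, and an unranked component $C_{n+1}$ of $C_n-V(P_n)$. As $C_n$ is connected, some $v_{n+1}\in C_{n+1}$ has a neighbour $p_n$ on $P_n$. The paths $P_n$ are pairwise disjoint. Therefore $v_0P_0p_0v_1P_1p_1\dots$ is a ray, and with the paths $p_nP_ns_n$ it forms a comb attached to $S$.
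\end{proof}

\begin{lemma}\label{lem:smaller-rank}
Let $H$ be a graph, $T\subseteq V(H)$ and $\rho>0$. Suppose that for some finite $W\subseteq V(H)$ the graph $H-W$ has only finitely many components $C$, and that each $(C,T\cap V(C))$ has rank less than $\rho$. Then $(H,T)$ has rank less than $\rho$.
\end{lemma}

\begin{proof}
Let $\sigma<\rho$ be the largest of these finitely many ranks, with $\sigma=0$ if there are no components. If $\sigma=0$, then $T$ is finite. Otherwise add to $W$ a reducing set for each component of positive rank. The resulting set is finite, and all components left by its deletion have rank less than $\sigma$. In both cases $(H,T)$ has rank at most $\sigma$.
\end{proof}

\subsection{Constructing certificates}

Call $(G,S)$ \textbf{finitary} if every component of $G-S$ is incident with only finitely many edges of $G$.

\begin{theorem}\label{thm:certificate}
If $S$ is a non-empty dispersed $c$-edge-connected set in a graph $G$, then $(G,S)$ has a $c$-certificate. If $(G,S)$ is also finitary, then it has an exact $c$-certificate.
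\end{theorem}

The auxiliary graph $R$ below, and the way in which identifying its components breaks $G$ into parts of smaller rank, are taken from Pitz and Stegemann \cite[\S5]{PS}. They justify the identification afterwards, by reversing orientations in infinitely many components. We justify it beforehand. For each set to be identified we reserve finitely many components, and we apply the induction hypothesis to these with that set added to the terminals.

\begin{proof}
By Lemma~\ref{lem:has-rank} it suffices to prove both assertions for all pairs $(G,S)$ that have a rank and in which $S$ is non-empty and $c$-edge-connected. We use induction on the rank $\rho$.

If $\rho=0$, let $G_0$ be the finite subgraph from Lemma~\ref{lem:finite}. The single pair $(G_0,S)$ is a $c$-certificate. If $(G,S)$ is finitary, add to $G_0$ every component of $G-S$ that it meets, with all incident edges. The graph stays finite and the certificate becomes exact.

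Now let $\rho>0$ and let $U$ be reducing. Until further notice, a \emph{component} is a component $C$ of $G-U$, and $N(C)\subseteq U$ is its set of neighbours. Let $R$ be the simple graph on $U$ in which distinct vertices $x,y$ are adjacent if $x,y\in N(C)$ for infinitely many components $C$. Write $x\sim y$ if $x=y$ or if $x$ and $y$ are joined by a path in $R$. This is an equivalence relation on $V(G)$ with finite classes, and all its non-trivial classes lie in $U$.

Call a component $C$ \emph{special} if
\begin{itemize}
\item $N(C)$ meets two different classes, or
\item $N(C)$ contains a vertex of finite degree in $G$, or
\item $S\subseteq V(C)$.
\end{itemize}
Only finitely many components are special. Indeed, $U$ is finite, and two inequivalent vertices of $U$ are non-adjacent in $R$, so they lie together in only finitely many sets $N(C)$. The other two conditions clearly hold only finitely often.

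Call $C$ \emph{ordinary} if it is not special and $N(C)\neq\emptyset$. In this case $N(C)$ lies in a unique class, which we denote by $K(C)$. A component $C$ that is neither special nor ordinary contains no terminal, since otherwise $V(C)$ would split $S$ although no edge leaves it.

\begin{claim}\label{cl:ordinary}
Let $C$ be ordinary, and let $X\subseteq V(G)$ split $K(C)\cup(S\cap V(C))$ but not $K(C)$. Then at least $c$ edges incident with $C$ leave $X$.
\end{claim}

\begin{claimproof}
Replacing $X$ by its complement if necessary, we may assume that $X$ avoids $K(C)$. Then $Y:=X\cap V(C)$ contains a terminal. As $C$ is not special, some terminal lies outside $C$. So $Y$ splits $S$ and $d_G(Y)\geq c$. Every edge leaving $Y$ is incident with $C$ and has its other endvertex in $V(C)\setminus X$ or in $K(C)$. Hence it leaves $X$.
\end{claimproof}

We now define three kinds of subgraphs of $G$, each with its own set of terminals.
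\begin{enumerate}[label=(\alph*)]
\item\label{it:batch}
For each class $K$ with $|K|\geq2$, choose a finite set $\B_K$ of ordinary components $C$ with $K(C)=K$ such that, for every edge $xy$ of $R[K]$, at least $c$ components in $\B_K$ are adjacent to both $x$ and $y$. This is possible because infinitely many components are adjacent to both $x$ and $y$, and only finitely many of them are special. Let $H_K$ consist of $K$, the components in $\B_K$, and all edges incident with these components. Put
\[
T_K:=K\cup(S\cap V(H_K)).
\]
\item\label{it:pendant}
For each ordinary component $C$ that meets $S$ and lies in no $\B_K$, let $H_C$ consist of $K(C)$, the component $C$, and all edges incident with $C$. Put
\[
T_C:=K(C)\cup(S\cap V(C)).
\]
\item\label{it:core}
Let $H_0$ be the subgraph of $G$ induced by $U$ and the special components. Let $T_0$ be the union of all classes that meet $S\cap V(H_0)$ and all classes $K(C)$ for which $C$ is an ordinary component that meets $S$.
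\end{enumerate}
These subgraphs are pairwise edge-disjoint. For each of the pairs $(H,T)$ just defined, $T$ is non-empty, both $V(H)$ and $T$ are unions of classes, and
\begin{equation}\label{eq:terminals}
S\cap V(H)\subseteq T.
\end{equation}
The \emph{auxiliary pairs} are
\[
(H_K,T_K),\qquad (H_C/{\sim},\,T_C/{\sim})\qquad\text{and}\qquad (H_0/{\sim},\,T_0/{\sim}).
\]
Note that no vertices are identified in the pairs of the first kind.

\begin{claim}\label{cl:auxiliary}
Every auxiliary pair has rank less than $\rho$, and its terminals are $c-$edge-connected in its graph.
\end{claim}

\begin{claimproof}
Delete from an auxiliary graph its finitely many vertices that come from $U$. What remains are finitely many components $C$ of $G-U$, and the terminals in each of them are exactly $S\cap V(C)$. So Lemma~\ref{lem:smaller-rank} gives the assertion about the rank. We check the edge-connectivity for each of the three kinds in turn.

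Let $X\subseteq V(H_K)$ split $T_K$. If $X$ splits $K$, then it separates the endvertices of some edge $xy$ of the connected graph $R[K]$. At least $c$ components in $\B_K$ are adjacent to both $x$ and $y$, and they provide $c$ edge-disjoint $x$--$y$ paths in $H_K$. Hence $d_{H_K}(X)\geq c$. If $X$ does not split $K$, then it splits $K\cup(S\cap V(C))$ for some $C\in\B_K$, and $d_{H_K}(X)\geq c$ by Claim~\ref{cl:ordinary}.

For $H_C/{\sim}$ the assertion follows from Claim~\ref{cl:ordinary} and \eqref{eq:quotient}, since a union of classes does not split $K(C)$.

Finally, let $X\subseteq V(H_0)$ be a union of classes that splits $T_0$. Obtain $X'$ from $X$ by adding the vertices of all ordinary components $C$ with $K(C)\subseteq X$. No edge outside $H_0$ leaves $X'$, so $d_G(X')=d_{H_0}(X)$. For every class $L\subseteq T_0$ there is a vertex of $S$ that lies in $L$ or in an ordinary component $C$ with $K(C)=L$. This vertex belongs to $X'$ if and only if $L\subseteq X$. Therefore $X'$ splits $S$, and $d_{H_0}(X)\geq c$. By \eqref{eq:quotient} this is what we had to show.
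\end{claimproof}

By the induction hypothesis, every auxiliary pair has a $c$-certificate. If $(H,T)$ is as in \ref{it:pendant} or \ref{it:core}, we \emph{lift} the certificate of $(H/{\sim},T/{\sim})$ to $H$ as follows. For each of its terms $(G',S')$, replace $G'$ by the subgraph of $H$ that has the same edges and whose vertex set is the union of the classes in $V(G')$. Replace $S'$ by the union of the classes in $S'$. The new subgraphs are finite because the classes are. The lifted sequence satisfies \ref{C1} for $(H,T)$. By \eqref{eq:quotient}, it also satisfies \ref{C2} and \ref{C3} for all sets $X$ that are unions of classes.

Let $(G_\alpha,S_\alpha)_{\alpha<\gamma}$ be the concatenation of all these sequences. We put the certificates of the pairs $(H_K,T_K)$ first and let the lifted sequences follow in some well-order.

\begin{claim}
The sequence $(G_\alpha,S_\alpha)_{\alpha<\gamma}$ is a $c$-certificate for $(G,S)$.
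\end{claim}

\begin{claimproof}
The graphs $G_\alpha$ are finite and pairwise edge-disjoint, and \ref{C1} follows from \eqref{eq:terminals}. For the other two properties we use the following observation.
\begin{equation}\label{eq:classes}
\parbox{0.8\textwidth}{If $X\subseteq V(G)$ splits no set $S_\alpha$ from the certificates of the pairs $(H_K,T_K)$, then $X$ splits no $T_K$ and is a union of classes.}
\end{equation}
The first conclusion is \ref{C3} for these certificates. The second follows since every non-trivial class $K$ is contained in $T_K$.

For \ref{C2}, let $X$ split $S_\alpha$ but no earlier set. If $(G_\alpha,S_\alpha)$ belongs to the certificate of some $(H_K,T_K)$, then $d_{G_\alpha}(X)\geq c$ by \ref{C2} for that certificate. Otherwise $(G_\alpha,S_\alpha)$ belongs to a lifted sequence. Then $X$ is a union of classes by \eqref{eq:classes}, so \ref{C2} for that lifted sequence applies and again gives $d_{G_\alpha}(X)\geq c$.

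For \ref{C3}, let $X$ split no $S_\alpha$. By \eqref{eq:classes}, it splits no $T_K$ and is a union of classes. By \ref{C3} for the lifted sequences, it then splits neither $T_0$ nor any $T_C$. We may assume that $T_0\subseteq X$, and we show that $S\subseteq X$. Every terminal in $H_0$ lies in $T_0$. Any other terminal $s$ lies in an ordinary component $C$, and then $K(C)\subseteq T_0\subseteq X$. The set $K(C)\cup\{s\}$ is contained in $T_{K(C)}$ if $C$ was chosen in \ref{it:batch}, and in $T_C$ otherwise. As $X$ does not split that set, $s\in X$.
\end{claimproof}

It remains to treat the case that $(G,S)$ is finitary. Then all vertices of infinite degree lie in $S$. The vertices of a non-trivial class have infinite degree by the definition of $R$, and the neighbours of an ordinary component have infinite degree because the component is not special. So $S$ contains every non-trivial class and every class $K(C)$. It follows that $T=S\cap V(H)$ for all pairs $(H,T)$ in \ref{it:batch}--\ref{it:core}.

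Moreover, each such $H$ contains all edges of $G$ at any vertex $v\in V(H)\setminus S$. This is clear if $v\notin U$. If $v\in U$, then $H=H_0$, and all components adjacent to $v$ are special because $v$ has finite degree. Passing to the quotient identifies only terminals and deletes only edges between terminals. Hence all auxiliary pairs are finitary, and by the induction hypothesis we may choose their certificates to be exact. The two facts just established then give \ref{C4} for the concatenated sequence.
\end{proof}

\subsection{Packing the trees}

We can now prove the first two results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:certificate} there is a $c$-certificate for $(G,S)$. By Lemma~\ref{lem:stages} and $\Pk(k,c)$, each $G_\alpha^*$ has $k$ edge-disjoint $S_\alpha^*$-trees. Lemma~\ref{lem:combine} yields $k$ edge-disjoint $S$-trees in $G$. The last assertion is the case $c=2k$, since finite graphs are rayless and all vertex sets in a rayless graph are dispersed.
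\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part \ref{it:general} follows from Theorems~\ref{thm:main} and~\ref{thm:finite}(i).

For \ref{it:independent}, take a $3k$-certificate. An edge of $G_\alpha^*$ with no endvertex in $S_\alpha^*$ would be an edge of $G_\alpha$ with no endvertex in $S_\alpha$. By \ref{C1} it would have no endvertex in $S$, which is impossible. So Lemma~\ref{lem:stages} shows that Theorem~\ref{thm:finite}(ii) applies to every stage, and Lemma~\ref{lem:combine} completes the proof.

In \ref{it:even}, the components of $G-S$ are locally finite and rayless, and hence finite by K\H{o}nig's lemma. Thus $(G,S)$ is finitary and has an exact $2k$-certificate. By \ref{C4}, the relations $\approx_\alpha$ identify only vertices of $S$. By \ref{C1}, a vertex of $G_\alpha^*$ outside $S_\alpha^*$ therefore has the form $\{v\}$ with $v\notin S$. By \ref{C4} again, its degree in $G_\alpha^*$ equals the degree of $v$ in $G$, which is even. Now apply Lemma~\ref{lem:stages}, Theorem~\ref{thm:finite}(iii) and Lemma~\ref{lem:combine}.
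\end{proof}

\section{Limits of trees in arbitrary graphs}\label{sec:limits}

To prove Theorem~\ref{thm:limits}, we handle the finite cuts by compactness and the infinite cuts by the following decomposition theorem, which is also used in \cite{AMM}. Recall that a \textbf{bond} of a connected graph is a cut whose two sides are non-empty and connected.

\begin{theorem}[Laviolette \cite{Laviolette}; see also {\cite[Theorem~3]{Thomassen}}]\label{thm:laviolette}
Every connected graph $G$ is the union of pairwise edge-disjoint connected subgraphs $G_j$ $(j\in J)$, each with countably many vertices and edges, such that every finite bond of any $G_j$ is a bond of $G$.
\end{theorem}

For $S=V(G)$ the next lemma is due to Laviolette \cite{Laviolette}. The argument that passes from $G$ to the subgraphs $G_j$ is a variant of the one in \cite[\S6]{PS}.

\begin{lemma}\label{lem:infinite}
If $S$ is non-empty and infinitely edge-connected in $G$, then there are pairwise edge-disjoint $S$-trees $T_n$ $(n\in\N)$ in $G$.
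\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Take subgraphs $G_j$ as in Theorem~\ref{thm:laviolette}. For each $j$, list the countably many triples $(u,v,n)$ in which $n\in\N$ and $u,v$ are distinct vertices that are infinitely edge-connected in $G_j$. Going through this list, choose for each triple a $u$--$v$ path in $G_j$ that avoids the finitely many edges of the earlier paths, and label it $n$. Let $L_n$ be the spanning subgraph of $G$ formed by all paths with label $n$, over all $j$. The graphs $L_n$ are pairwise edge-disjoint. It suffices to show that any two distinct vertices $x,y\in S$ lie in a common component of each $L_n$.

Choose vertices $x=x_0,x_1,\dots,x_m=y$ and indices $j_1,\dots,j_m$ with $x_{t-1},x_t\in V(G_{j_t})$ for all $t$, and with $m$ minimum. Such a sequence exists because $G$ is connected, and its indices are distinct by minimality. We claim that $x_{t-1}$ and $x_t$ are infinitely edge-connected in $G_{j_t}$ for every $t$.

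If this fails for some $t$, then a finite bond $B$ of $G_{j_t}$ separates $x_{t-1}$ from $x_t$. The set $B$ is also a bond of $G$. Its two sides in $G_{j_t}$ are connected in $G-B$ and are joined by an edge of $B$, so they lie on different sides of $B$ in $G$. Each $G_{j_r}$ with $r\neq t$ is connected and has no edge in $B$. Hence $x_0,\dots,x_{t-1}$ lie on one side of $B$ in $G$, and $x_t,\dots,x_m$ lie on the other. This contradicts the infinite edge-connectivity of $S$ and proves the claim.

Consequently $L_n$ contains an $x_{t-1}$--$x_t$ path for each $t$, and so it contains an $x$--$y$ path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Call $X\subseteq V(G)$ \emph{relevant} if it splits $S$ and $d_G(X)$ is finite. For relevant $X$, let $A_X$ be the set of colourings $E(G)\to\{1,\dots,k\}$ in which all $k$ colours appear on the edges leaving $X$. This is a closed subset of the compact space $\{1,\dots,k\}^{E(G)}$.

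Given finitely many relevant sets $X$, choose a finite set $S'\subseteq S$ that is split by each of them. By Lemma~\ref{lem:finite} and $\Pk(k,c)$, there are $k$ edge-disjoint $S'$-trees in $G$. Any colouring that gives colour $i$ to all edges of the $i$th tree lies in each of the corresponding sets $A_X$. By compactness, some colouring lies in $A_X$ for all relevant $X$. Let $E_1,\dots,E_k$ be its colour classes.

Fix $i$. Write $u\sim_i v$ if $u$ and $v$ lie in the same component of $(V(G),E_i)$, and choose a spanning tree in each of these components. No edge of colour $i$ leaves a union of $\sim_i$-classes, so no such union is relevant. By \eqref{eq:quotient}, the set $S/{\sim_i}$ is therefore infinitely edge-connected in $G/{\sim_i}$. Lemma~\ref{lem:infinite} gives pairwise edge-disjoint $(S/{\sim_i})$-trees $T_n$ $(n\in\N)$ in $G/{\sim_i}$.

Replace every vertex of $T_n$ by the spanning tree chosen for it. This produces an $S$-tree $T_n^i$ in $G$. An edge outside $E_i$ lies in $T_n^i$ for at most one $n$. Since $F$ is non-principal, the $F$-limit of $(T_n^i)_{n\in\N}$ has all its edges in $E_i$. So the $k$ limits obtained for $i=1,\dots,k$ are pairwise edge-disjoint.
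\end{proof}

\end{document}
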